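\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}^2}
\newcommand{\hc}{\overline{\mathbb{H}^2}}
\newcommand{\hr}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\s}{\mathbb{S}^1}
\newcommand{\area}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Parabolic Entire $H$-Graphs in $\mathbb{H}^2\times\mathbb{R}$]{A Short Construction of Parabolic Entire Constant Mean Curvature Graphs in $\mathbb{H}^2\times\mathbb{R}$}
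\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Collin--Rosenberg ($H=0$) and Folha--Rosenberg ($0<H<1/2$): there are non-invariant entire $H$-graphs in $\hr$ which are conformally $\mathbb{C}$ and accumulate at every point of $(\partial_\infty\h)\times\real$. The proof uses no Jenkins--Serrin theory and no curvature estimates. It rests on an explicit pair of barriers, one flux inequality and Sperner's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Entire $H$-graphs in $\hr$, $0\leq H<1/2$, are plentiful. The simplest one is rotational; see the work of R. S\'a Earp and E. Toubiana \cite{ST}. One can also prescribe the vertical distance at infinity between an entire $H$-graph and the rotational one. This was done by B. Nelli and H. Rosenberg when $H=0$ \cite{NR}, and by A. Del Prete when $0<H<1/2$ \cite{DP}.

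Parabolic examples are harder to find. P. Collin and H. Rosenberg constructed entire minimal graphs that are conformally $\mathbb{C}$, and so obtained harmonic diffeomorphisms from $\mathbb{C}$ onto $\h$ \cite{CR}. A. Folha and H. Rosenberg extended the construction to $0<H<1/2$ \cite{FR}. Their graphs have asymptotic boundary $(\partial_\infty\h)\times\real$, and no one parameter group of isometries preserves them.

Both proofs pass through Scherk graphs over ideal polygons. They need a Jenkins--Serrin theorem for such polygons, which for $H>0$ is due to A. Folha and S. Melo \cite{FM}. A polygon is then enlarged by attaching perturbed quadrilaterals, the Jenkins--Serrin inequalities are verified for all inscribed polygons, and curvature estimates for stable surfaces are used to keep the new graph near the old one. Finally one must see that the polygons exhaust $\h$.

In this paper we prove the same theorem (Theorem \ref{main}), for all $0\leq H<1/2$ at once, without any of these steps. Our approximating graphs are entire from the start. We cut $\partial_\infty\h$ into $n$ arcs and push the boundary values far up and far down on alternate arcs. Sperner's lemma places the cuts so that the graph hardly moves over a given disk, and \emph{the number $n$ does not depend on how far we push}. The part of the new graph at moderate height then lies near $n$ geodesic rays, which makes its capacity small. Baire's theorem finishes the proof.

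From \cite{CR} we keep the idea of reaching parabolicity through countably many conditions, each stable under small changes over a compact set. Several other devices are classical: barriers that are vertical along their boundary \cite{F}, the flux of the difference of two solutions \cite{CK}, and the passage from quadratic area growth to small capacity \cite{CY}. Quadratic area growth of Scherk $H$-graphs was proved by J.M. Manzano and B. Nelli \cite{MN}. Applying Sperner's lemma to the partitions of an interval is familiar from fair division \cite{Su}, and our Proposition \ref{approx} is in the spirit of the Hobby--Rice theorem \cite{HR}.

\section{Preliminaries}

Throughout, $H$ is fixed and $0\leq H<1/2$. We use polar coordinates $(r,\theta)$ about a point $o\in\h$, so the metric is $dr^2+\sinh^2r\,d\theta^2$. We identify $\partial_\infty\h$ with the circle $\s$ of angles, whose distance we write $\abs{\theta-\theta'}$. Then $\hc=\h\cup\s$ is a closed disk. We set $B_R=\{r<R\}$ and, for an arc $I\subset\s$, we let $S(I)$ be the sector $\{(r,\theta):\theta\in I\}$. The area of a domain $D$ is $\area(D)$ and the length of a curve $\gamma$ is $\abs{\gamma}$.

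The graph of $u$ is an $H$-graph when
\begin{equation}\label{eq}
\M u:=\Div X_u=2H,\qquad\text{where}\quad X_u=\frac{\nabla u}{W_u},\quad W_u=\sqrt{1+\abs{\nabla u}^2}.
\end{equation}
We then call $u$ a \emph{solution}, and an \emph{entire} solution if its domain is $\h$. The asymptotic boundary of the graph is the set of its limit points in $\s\times\real\subset\hc\times\real$.

By the maximum principle, a difference of two solutions with an interior maximum or minimum is constant. We need only two more facts about \eqref{eq}.

\begin{theorem}[\cite{Sp}]\label{classical}\leavevmode
\begin{enumerate}[(i)]
\item Every smooth function on $\partial B_R$ is the boundary value of a solution in $B_R$, continuous on $\overline{B}_R$.
\item A locally uniformly bounded sequence of solutions in a domain has a subsequence that converges to a solution, in $C^2$ on compact subsets.
\end{enumerate}
\end{theorem}

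Part (i) is \cite[Theorem 5.4]{Sp}, or \cite[Theorem 4]{AS}, since $\partial B_R$ has curvature $\coth R>2H$. Part (ii) is the usual consequence of the interior gradient estimate of \cite{Sp} and elliptic regularity.

The following inequality will be used three times.

\begin{lemma}[Flux inequality]\label{flux}
Let $u,v$ be entire solutions and let $h$ be $v-u$ or $u-v$. Let $D$ be a bounded domain with piecewise smooth boundary, on which $\abs{\nabla u}\leq\Lambda$. Then for $a<b$,
\[
\int_{D\cap\{a<h<b\}}\abs{\nabla h}\leq C_\Lambda\Big(\area(D)+(b-a)\,\abs{\partial D\cap\{h>a\}}\Big),
\]
where $C_\Lambda$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
Write $h=\pm(v-u)$ and $Y=\pm(X_v-X_u)$, so $\Div Y=0$ and $\abs{Y}\leq2$. On $D$ we have $\abs{X_u}\leq\kappa:=\Lambda/\sqrt{1+\Lambda^2}<1$. Since $\langle X_v,\nabla v\rangle=W_v-1/W_v\geq\abs{\nabla v}-1$,
\[
\langle Y,\nabla h\rangle\geq(1-\kappa)\abs{\nabla v}-1-\Lambda\geq(1-\kappa)\abs{\nabla h}-1-2\Lambda.
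\]
Let $\chi=\min\{(h-a)^+,b-a\}$. The divergence theorem for $\chi Y$, with $\nu$ the outer conormal, gives
\[
\int_{D\cap\{a<h<b\}}\langle Y,\nabla h\rangle=\int_{\partial D}\chi\langle Y,\nu\rangle\leq2(b-a)\abs{\partial D\cap\{h>a\}}.
\]
So we may take $C_\Lambda=(2+2\Lambda)/(1-\kappa)$.
\end{proof}

We use Sperner's lemma \cite{Spe,KKM} in its form for open covers.

\begin{lemma}\label{sperner}
Let $\Delta=\{\tau\in[0,1]^n:\sum\tau_j=1\}$ be covered by relatively open sets $U_1,\dots,U_n$ with $U_j\subset\{\tau_j>0\}$. Then $U_1\cap\dots\cap U_n\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $\lambda_j(\tau)=\dist(\tau,\Delta\setminus U_j)$. The map $(\lambda_1,\dots,\lambda_n)/\sum\lambda_j$ sends each face of $\Delta$ into itself. Hence it has degree one on $\partial\Delta$ and is onto $\Delta$. A preimage of the barycenter lies in every $U_j$.
\end{proof}

The paper continues as follows. In Section \ref{examples} we associate an entire solution $u_f$ to each continuous function $f$ on $\s$, and show that $u_f(p)$ is nearly determined by the values of $f$ on the arc facing $p$. Section \ref{perturbation} contains the main step: we make $f$ very large away from finitely many points, while changing $u_f$ very little on a given disk. In Sections \ref{conformal} and \ref{asymptotic} we show that the resulting graphs have small capacity and oscillate in any given sector. The theorem follows in Section \ref{mainsection}.

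\section{A Family of Examples}\label{examples}

Let $G(q)=q/\sqrt{1-q^2}$ and $c=G(2H)$. Note that $G'\geq1$. The rotational entire solution $u_0=u_0(r)$ is given by $u_0'=G(2H\tanh(r/2))$; indeed $(\sinh r\tanh(r/2))'=\sinh r$. With a suitable additive constant,
\begin{equation}\label{rot}
\abs{\nabla u_0}\leq c\qquad\text{and}\qquad u_0=cr+O(e^{-r}).
\end{equation}

In the next lemma it is essential that $A$ does not depend on the size of the boundary values.

\begin{lemma}\label{local}
For each $\delta>0$ there is $A=A(\delta)\geq\pi$, depending only on $\delta$ and $H$, with the following property. Let $v$ be a solution in $B_R$, continuous on $\overline{B}_R$, and let $h=v-u_0$. Then for each $(r,\theta)\in B_R$ there is $\theta'$ such that
\[
\abs{\theta'-\theta}\leq Ae^{-r}\qquad\text{and}\qquad\abs{h(r,\theta)-h(R,\theta')}\leq\delta.
\]
\end{lemma}

\begin{proof}
Let $P$ be a closed half-plane at distance $d>0$ from $o$. Take Fermi coordinates $(s,t)$ along $\partial P$, so that the metric is $ds^2+\cosh^2s\,dt^2$, $P=\{s\geq0\}$ and $o=(-d,0)$.

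\begin{claim}\label{barriers}
There are a number $s_0\geq1$, independent of $P$, and continuous functions $w_\pm$ on $\{s\geq s_0\}$, smooth for $s>s_0$, such that
\begin{enumerate}[(a)]
\item $\M w_+<2H<\M w_-$ and $w_-\leq u_0\leq w_+$;
\item $\partial_sw_\pm\to\mp\infty$ as $s\to s_0$;
\item $w_+-w_-$ is a function of $s$, independent of $P$, which tends to $0$ as $s\to\infty$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{barriers}]
We work in $\{s\geq1\}$; the constants in $O(\cdot)$ depend only on $H$. Set
\[
F(t)=\cosh d\cosh t+\sinh d,\qquad\phi=c\log F.
\]
Since $\abs{F'}\leq F$ and $0\leq F''\leq F$, we have $\abs{\phi'},\abs{\phi''}\leq c$. The distance formula
\[
\cosh r=\cosh s\cosh d\cosh t+\sinh s\sinh d
\]
gives $F\sinh s\leq\cosh r\leq F\cosh s$. Also $r\geq s$, so by \eqref{rot},
\begin{equation}\label{err1}
u_0=cs+\phi(t)+O(e^{-s}).
\end{equation}

Consider $w=\beta(s)+\phi(t)$, where $\beta'=G(q)$ for a function $q(s)$ with $\abs{q}<1$ and $\abs{q'}\leq1$. Then $\beta'/W_w=q\mu$, where $\mu=\big(1+(1-q^2)\phi'^2/\cosh^2s\big)^{-1/2}$. Both $\mu-1$ and $\partial_s\mu$ are $O(e^{-s})$. Hence
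\begin{equation}\label{err2}
\M w=\partial_s(q\mu)+q\mu\tanh s+\frac{(1+\beta'^2)\,\phi''}{W_w^3\cosh^2s}=q'+q+O(e^{-s}).
\end{equation}

Let $C_0e^{-s}$ bound the errors in \eqref{err1} and \eqref{err2}. Choose $s_0\geq1$ with $C_0e^{-s_0}<\frac12(1-2H)$, and put $E(s)=e^{(s_0-s)/2}$. For $s\geq s_0$ both errors are smaller than $\frac12(1-2H)E$. We define
\[
q_\pm=2H\mp(1\pm2H)E,\qquad\beta_\pm(s)=cs+\int_s^\infty\big(c-G(q_\pm)\big),\qquad w_\pm=\beta_\pm(s)+\phi(t).
\]
Here $q_\pm(s_0)=\mp1$, while $\abs{q_\pm}<1$ and $\abs{q_\pm'}<1$ for $s>s_0$. The integrand is $O((s-s_0)^{-1/2})$ near $s_0$ and $O(E)$ at infinity. So $w_\pm$ are continuous up to $s=s_0$, and (b) and (c) hold. Finally,
\[
q_\pm'+q_\pm=2H\mp\tfrac12(1\pm2H)E\qquad\text{and}\qquad\pm(\beta_\pm-cs)\geq2(1\pm2H)E,
\]
the latter because $G'\geq1$. These margins exceed the errors in \eqref{err2} and \eqref{err1}, which proves (a).
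\end{proof}

Choose $s_1>s_0$ with $w_+-w_-\leq\delta$ on $\{s=s_1\}$, and let $A=\pi e^{s_1}$. Let $p=(r,\theta)\in B_R$ and $J=\{\theta':\abs{\theta'-\theta}\leq Ae^{-r}\}$. Since $J$ is connected, it suffices to prove
\begin{equation}\label{minmax}
\min_Jh(R,\cdot)-\delta\leq h(p)\leq\max_Jh(R,\cdot)+\delta.
\end{equation}
If $r\leq s_1$, then $J=\s$ and this follows from the maximum principle. Otherwise, take $P$ so that $p$ has Fermi coordinates $(s_1,0)$. Then $d=r-s_1$. Seen from $o$, the half-plane $P$ subtends the half-angle $2\arctan e^{-d}\leq Ae^{-r}$, so $P\subset S(J)$.

Consider the maximum of $v-w_+$ on $\overline{B}_R\cap\{s\geq s_0\}$. It is not attained at an interior point, for there we would have $\M v\leq\M w_+<2H$. It is not attained on $B_R\cap\{s=s_0\}$, by (b). So it is attained on $\partial B_R\cap S(J)$, at a point where $v-w_+\leq h$ by (a). Since $h(p)\leq v(p)-w_+(p)+\delta$, the upper bound in \eqref{minmax} follows. The minimum of $v-w_-$ gives the lower bound in the same way.
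\end{proof}

We now recover the graphs of \cite{NR} and \cite{DP}, together with the estimate we need.

\begin{proposition}\label{dirichlet}
For each continuous $f:\s\to\real$ there is a unique entire solution $u_f$ such that $u_f-u_0$ extends continuously to $\hc$ with boundary values $f$. Moreover,
\begin{enumerate}[(i)]
\item $\sup\abs{u_f-u_g}\leq\max\abs{f-g}$;
\item for each $\delta>0$ and $(r,\theta)\in\h$ there is $\theta'$ with $\abs{\theta'-\theta}\leq A(\delta)e^{-r}$ and
\[
\abs{(u_f-u_0)(r,\theta)-f(\theta')}\leq\delta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take smooth functions $f_R$ converging uniformly to $f$ as $R\to\infty$. Let $v_R$ be the solution in $B_R$ with boundary values $u_0(R)+f_R(\theta)$. By the maximum principle $\abs{v_R-u_0}\leq\max\abs{f_R}$, so a subsequence converges to an entire solution $u_f$. Lemma \ref{local} gives (ii) in the limit. By (ii) and the uniform continuity of $f$, the function $u_f-u_0$ has boundary values $f$. Uniqueness and (i) follow from the maximum principle.
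\end{proof}

\section{Perturbation of the Boundary Values}\label{perturbation}

\begin{definition}[Scherk sequence]
Let $Z\subset\s$ be finite and nonempty. A sequence $\{f_k\}$ of continuous functions on $\s$ is a \emph{Scherk sequence with vertices $Z$} if, on each component of $\s\setminus Z$, it tends locally uniformly either to $+\infty$ or to $-\infty$.
\end{definition}

\begin{proposition}\label{approx}
Let $f$ be continuous on $\s$ and let $\rho,\epsilon>0$. There is a Scherk sequence $\{f_k\}$ such that $\abs{u_{f_k}-u_f}\leq\epsilon$ on $K=\overline{B}_\rho$ for all $k$.
\end{proposition}

\begin{proof}
By Lemma \ref{flux} with $u=u_f$ and $D=B_{\rho+1}$, there is an even integer $n\geq4$ such that
\begin{equation}\label{choicen}
\int_{B_{\rho+1}\cap\{\abs{v-u_f}<\epsilon\}}\abs{\nabla(v-u_f)}<2n\epsilon\qquad\text{for every entire solution }v.
\end{equation}
Let $\Delta$ be the simplex of Lemma \ref{sperner}. For $\tau\in\Delta$, the points $\theta_0=0$ and $\theta_j=2\pi(\tau_1+\dots+\tau_j)$ cut $\s$ into open arcs $I_j(\tau)=(\theta_{j-1},\theta_j)$, $1\leq j\leq n$, some possibly empty. We define
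\[
g_\tau(\theta)=(-1)^j\min\{\theta-\theta_{j-1},\,\theta_j-\theta\}\qquad\text{for }\theta_{j-1}\leq\theta\leq\theta_j.
\]
This is a continuous function of $(\tau,\theta)\in\Delta\times\s$.

\begin{claim}\label{balance}
For every $T>0$ there is $\tau\in\Delta$ such that $\abs{u_{f+Tg_\tau}-u_f}\leq\epsilon$ on $K$.
\end{claim}

Granting the claim, choose $T_k\to\infty$ so that the corresponding points $\tau^k$ converge to some $\tau\in\Delta$. Then $g_{\tau^k}\to g_\tau$ uniformly. So $f_k=f+T_kg_{\tau^k}$ is a Scherk sequence, whose vertices are the zeros of $g_\tau$.

\begin{proof}[Proof of Claim \ref{balance}]
Let $h_\tau=u_{f+Tg_\tau}-u_f$. By Proposition \ref{dirichlet}, $h_\tau$ is continuous on $\hc$, equals $Tg_\tau$ on $\s$, and depends continuously on $\tau$ in the uniform norm. Suppose that $\max_K\abs{h_\tau}>\epsilon$ for every $\tau$.

Let $U_j$ be the set of those $\tau$ for which there is a path in $\hc$, from $K$ to a point of $I_j(\tau)$, along which $(-1)^jh_\tau>\epsilon$. The same path serves for nearby $\tau$, so $U_j$ is open. Also $U_j\subset\{\tau_j>0\}$, since $I_j(\tau)$ is empty when $\tau_j=0$.

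The $U_j$ cover $\Delta$. Indeed, given $\tau$, some component of $\{\abs{h_\tau}>\epsilon\}\subset\hc$ meets $K$. This component is path connected, and $h_\tau$ has one sign on it. By the maximum principle it reaches $\s$, necessarily in an arc $I_j(\tau)$ for which $(-1)^j$ is this sign.

By Lemma \ref{sperner} some $\tau$ lies in every $U_j$. Write $h=h_\tau$, and let $\gamma_j$ be the corresponding path from $K$ to a point $\xi_j\in I_j(\tau)$. Fix $r>\rho$. For even $j$, let $x_j$ be the last point of $\gamma_j$ on $\partial B_r$.

These $n/2$ points lie in distinct components of $\partial B_r\cap\{h\geq-\epsilon\}$. Otherwise, for some even $i\neq j$, there would be a path from $\xi_i$ to $\xi_j$ in $\{h\geq-\epsilon\}\setminus K$. But $\gamma_{i-1}\cup K\cup\gamma_{i+1}$ contains a path from $\xi_{i-1}$ to $\xi_{i+1}$ in $\{h<-\epsilon\}\cup K$, with indices taken modulo $n$. These two paths are disjoint and their end points alternate on $\s$, which is impossible in a closed disk.

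On each of these $n/2$ components, $h$ rises from $-\epsilon$ to above $\epsilon$ and returns to $-\epsilon$. Therefore
\[
\int_{\partial B_r\cap\{\abs{h}<\epsilon\}}\abs{\nabla h}\geq\frac n2\cdot4\epsilon=2n\epsilon.
\]
Integrating over $\rho<r<\rho+1$, we contradict \eqref{choicen}.
\end{proof}

With the claim, the proposition is proved.
\end{proof}

\section{Conformal Type}\label{conformal}

In this section and the next, $\{f_k\}$ is a Scherk sequence with vertices $Z$. We set $h_k=u_{f_k}-u_0$, $A=A(1)$ and
\[
\Omega=\{(r,\theta):\dist(\theta,Z)<3Ae^{-r}\}.
\]
This is a neighbourhood of bounded width of the rays from $o$ to $Z$. It contains $\overline{B}_1$, since $3A/e>\pi$. We write $C$ for constants that depend only on $H$ and $Z$.

\begin{lemma}\label{star}\leavevmode
\begin{enumerate}[(i)]
\item For $R\geq1$, we have $\abs{\Omega\cap\partial B_R}\leq C$ and $\area(\Omega\cap B_R)+\abs{\partial(\Omega\cap B_R)}\leq CR$.
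\item If $f_k\to\pm\infty$ on a component $I$ of $\s\setminus Z$, then $h_k\to\pm\infty$ uniformly on compact subsets of $S(I)\setminus\Omega$. In particular, $\abs{h_k}\to\infty$ uniformly on compact subsets of $\h\setminus\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Omega\cap\partial B_r$ is a union of arcs of length at most $6Ae^{-r}\sinh r\leq3A$, one for each vertex. The boundary of $\Omega$ lies in the curves $r\mapsto(r,\zeta\pm3Ae^{-r})$, $\zeta\in Z$, which have bounded speed. This gives (i).

If $(r,\theta)\notin\Omega$ and $\theta\in I$, Proposition \ref{dirichlet}(ii) gives $\theta'\in I$ such that $\dist(\theta',Z)\geq2Ae^{-r}$ and $\abs{h_k(r,\theta)-f_k(\theta')}\leq1$. This gives (ii).
\end{proof}

\begin{definition}
The \emph{capacity} of an entire solution $u$, with graph $\Sigma$, is
\begin{equation}\label{cap}
\capa(u)=\inf_\psi\int_\Sigma\abs{\nabla^\Sigma\psi}^2=\inf_\psi\int_{\h}\big(\abs{\nabla\psi}^2-\langle X_u,\nabla\psi\rangle^2\big)W_u,
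\end{equation}
where $\psi$ ranges over the compactly supported Lipschitz functions on $\h$ that equal $1$ on $B_1$.
\end{definition}

If $\Sigma$ is conformally the unit disk, then $\capa(u)>0$, by the conformal invariance of the Dirichlet integral and the Poincar\'e inequality. So, by uniformization, $\capa(u)=0$ implies that $\Sigma$ is parabolic, that is, conformally $\mathbb{C}$.

\begin{proposition}\label{capacity}
If $\{u_{f_k}\}$ is uniformly bounded on $B_1$, then $\capa(u_{f_k})\to0$.
\end{proposition}

\begin{proof}
Let $\Sigma_k$ be the graph of $u_{f_k}$ and let $\sigma_k=\max\{r,\abs{h_k}\}$. By \eqref{rot}, $\sigma_k$ is the restriction to $\Sigma_k$ of a $(1+c)$-Lipschitz function on $\hr$, and the area element of $\Sigma_k$ is at most $1+c+\abs{\nabla h_k}$. We apply Lemma \ref{flux} with $u=u_0$, $D=\Omega\cap B_R$ and $(a,b)=(-R,R)$. By Lemma \ref{star}(i),
\begin{equation}\label{quadratic}
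\text{the area of $\Sigma_k$ over }\Omega\cap\{\sigma_k<R\}\text{ is at most }CR^2,\qquad R\geq1.
\end{equation}

Choose $R_0\geq1$ such that $\sigma_k\leq R_0$ on $B_1$ for all $k$. Put $R_i=e^iR_0$ and fix an integer $m\geq1$. By Lemma \ref{star}(ii), $\{\sigma_k\leq R_m\}\subset\Omega$ for large $k$. Let $\psi$ be $1$ where $\sigma_k\leq R_0$, be $0$ where $\sigma_k\geq R_m$, and be $\frac1m\log(R_m/\sigma_k)$ in between. Summing over the regions $\{R_{i-1}\leq\sigma_k<R_i\}$ and using \eqref{quadratic}, we obtain, for large $k$,
\[
\capa(u_{f_k})\leq\sum_{i=1}^m\frac{(1+c)^2}{m^2R_{i-1}^2}\,CR_i^2=\frac{Ce^2(1+c)^2}{m}.
\]
Since $m$ is arbitrary, the proposition follows.
\end{proof}

\section{Asymptotic Boundary}\label{asymptotic}

Some of the arcs of Section \ref{perturbation} may shrink to points in the limit. We now show that both signs nevertheless survive in every arc that is not too short.

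\begin{proposition}\label{oscillation}
Let $I\subsetneq\s$ be an open arc containing $\{\theta:\abs{\theta-\theta_*}\leq Ae^{-\rho}\}$. If the sequence $\{u_{f_k}(\rho,\theta_*)\}$ is bounded, then
\[
\sup_{S(I)}u_{f_k}\to+\infty\qquad\text{and}\qquad\inf_{S(I)}u_{f_k}\to-\infty.
\]
\end{proposition}

\begin{proof}
Take a closed arc $J\subset I$ that contains $\{\abs{\theta-\theta_*}\leq Ae^{-\rho}\}$ and whose end points are not in $Z$. By Lemma \ref{star}(ii), it suffices to show that $+\infty$ and $-\infty$ both occur as limits of $f_k$ on $J\setminus Z$. Suppose that $f_k\to-\infty$ on all of $J\setminus Z$. The opposite case is identical, with $-h_k$ in place of $h_k$.

Choose $b$ with $h_k(\rho,\theta_*)\geq b+1$ for all $k$. Choose $r_0\geq\max\{\rho,1\}$ so that the two rays bounding $S(J)$ do not meet $\Omega\setminus B_{r_0}$. Fix $R>r_0$ and let $D$ be the interior of $\Omega\cap B_R\cap S(J)$. By Lemma \ref{star}(ii), there is $k$ such that
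\begin{equation}\label{low}
h_k<b-R\qquad\text{on }\big(\overline{B}_R\cap S(J)\big)\setminus\Omega.
\end{equation}

Let $r_0<r<R$. By Lemma \ref{local}, applied in $B_r$, the arc $\partial B_r\cap S(J)$ contains a point where $h_k\geq b$. By \eqref{low}, $h_k<b-R$ at the end points of this arc, and at all its points outside $D$. Integrating along the arc and then in $r$, we get
\[
\int_{D\cap\{b-R<h_k<b\}}\abs{\nabla h_k}\geq R(R-r_0).
\]
On the other hand, \eqref{low} shows that $\partial D\cap\{h_k>b-R\}$ lies in $\Omega$. So it is contained in the union of $\Omega\cap\partial B_R$ and two radial segments of length $r_0$. Lemma \ref{flux} with $u=u_0$, and Lemma \ref{star}(i), then bound the same integral by $CR(1+r_0)$. This is a contradiction for large $R$.
\end{proof}

\section{Main Theorem}\label{mainsection}

Let $\E$ be the closure of $\{u_f:f\in C^0(\s)\}$ in $C^0(\h)$, for the topology of uniform convergence on compact sets. It is a nonempty, completely metrizable space. By Theorem \ref{classical}(ii), its elements are entire solutions, and convergence in $\E$ implies $C^2$ convergence on compact sets.

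\begin{theorem}\label{main}
Let $0\leq H<1/2$. Then $\hr$ contains an entire $H$-graph which is parabolic, has asymptotic boundary $(\partial_\infty\h)\times\real$, and is invariant under no nontrivial one parameter group of isometries. In fact, the graph of every $u$ in a dense $G_\delta$ subset of $\E$ has these properties.
\end{theorem}

\begin{proof}
For each integer $m\geq1$ and each $I$ in a countable base of proper open arcs of $\s$, let
\[
\mathcal{U}_{m,I}=\Big\{u\in\E:\ \capa(u)<\frac1m,\quad\sup_{S(I)}u>m,\quad\inf_{S(I)}u<-m\Big\}.
\]
This set is open, because for fixed $\psi$ the integral in \eqref{cap} is continuous on $\E$. It is also dense. Indeed, given $f$, $\epsilon>0$ and any sufficiently large $\rho$, Proposition \ref{approx} provides a Scherk sequence with $\abs{u_{f_k}-u_f}\leq\epsilon$ on $\overline{B}_\rho$. By Propositions \ref{capacity} and \ref{oscillation}, $u_{f_k}\in\mathcal{U}_{m,I}$ for large $k$.

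By Baire's theorem, the intersection of all the $\mathcal{U}_{m,I}$ is a dense $G_\delta$. Let $u$ belong to it. Then $\capa(u)=0$, so the graph of $u$ is parabolic. Moreover $u$ is unbounded above and below on each connected set $S(I)\setminus B_R$, so it takes every real value there. Hence $u$ takes every real value in every neighbourhood of every point of $\s$, and the asymptotic boundary of its graph is $\s\times\real$.

Finally, suppose that a nontrivial one parameter group of isometries preserves the graph. The group cannot consist of vertical translations, so it acts on $\h$ by elliptic, parabolic or hyperbolic isometries. In suitable coordinates this action translates $t$, and the metric is $ds^2+\lambda(s)^2dt^2$, with $\lambda=\sinh s$, $e^s$ or $\cosh s$. Then $u=at+\beta(s)$ for a constant $a$, and \eqref{eq} reads
\[
\big(\lambda\beta'/W_u\big)'=2H\lambda\geq0.
\]
So $\beta$ is monotone for large $s$, and $u$ is bounded on one side in $\{s>1,\ \abs{t}<1\}$. This set contains all points of $\h$ near some point of $\s$, which contradicts the previous paragraph.
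\end{proof}

\end{document}
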